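\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\sgl}{\tilde{\sigma}_\ell}
\newcommand{\vl}{\tilde{v}^{(\ell)}}
\newcommand{\wl}{w^{(\ell)}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Quantum-inspired low-rank regression:\\ a short proof by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the correctness and complexity theorems of Gily\'en, Lloyd and Tang~\cite{GLT18} for low-rank regression by length-square sampling. It applies to their algorithm with their sample sizes, and covers inconsistent systems and arbitrarily small failure probability. The main observation is that the small matrix inverted by the algorithm is, on its range, exactly similar to an operator close to $A^\dagger A$. Up to the error in estimating a few scalars, the output is therefore $A^+b$ multiplied by two operators close to the identity. No analysis of approximately orthonormal vectors and no matrix Chernoff bound is needed.
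\end{abstract}

\section{Introduction}

The quantum algorithm of Harrow, Hassidim and Lloyd~\cite{HHL09} can sample from the solution of a suitable linear system in time polylogarithmic in its dimension. Following Tang's work on recommendation systems~\cite{Tan19}, Gily\'en, Lloyd and Tang~\cite{GLT18} showed that for low-rank matrices a classical algorithm with sampling access can do so too. Chia, Lin and Wang~\cite{CLW18} obtained a similar result at the same time, and the two results appeared together in~\cite{CGL20}. Here we give an elementary and self-contained proof of the theorems of~\cite{GLT18}.

The task is the following. Given $A\in\C^{m\times n}$ and $b\in\C^m$, we want to query and sample an approximation of the least-squares solution $x=A^+b$, where $A^+$ is the pseudoinverse. This vector lies in the range of $A^\dagger$ and satisfies the normal equations
\[
A^\dagger A\,x=A^\dagger b .
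\]
The algorithm of~\cite{GLT18} follows Frieze, Kannan and Vempala~\cite{FKV04}: it samples rows of $A$ to get a matrix $R$, samples columns of $R$ to get a small matrix $C$, and inverts $CC^\dagger$. Sampling ensures that $R^\dagger R\approx A^\dagger A$ and $CC^\dagger\approx RR^\dagger$. The difficulty is that the first approximation lives on $\C^n$ and the second on the space indexed by the sampled rows. The original proof carries the singular vectors across one at a time, and must then control their loss of orthogonality. We carry the whole operator $CC^\dagger$ across by conjugating it with $R$. Conjugation commutes with inversion, so there is nothing of this kind to control.

\section{The algorithm}

We write $\nrm{\cdot}$ for the Euclidean and operator norms, $\nrm{\cdot}_F$ for the Frobenius norm, and $M_{i.}$, $M_{.j}$, $M^\dagger$ for the rows, columns and adjoint of a matrix $M$. Throughout, $A$ and $b$ are non-zero, $F:=\nrm{A}_F$, and $\eps,\eta\in(0,1)$.

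The \emph{length-square distribution} of a vector $v$ gives index $j$ probability $|v_j|^2/\nrm{v}^2$. \emph{Length-square access} to $A$ lets us read its entries, its row norms and $F$, draw a row index $i$ with probability $\nrm{A_{i.}}^2/F^2$, and sample from the length-square distribution of any given row. A \emph{length-square sample} of $N$ rows of a matrix $M$ is formed by drawing $N$ rows independently, row $i$ with probability $\nrm{M_{i.}}^2/\nrm{M}_F^2$, and rescaling each to norm $\nrm{M}_F/\sqrt N$.

Algorithm~\ref{alg} below is that of~\cite{GLT18}, with the implicit constant in its precision requirement written out. We allow any integer sample sizes
\begin{equation}\label{eq:sizes}
r\ge 2^{10}\ln\Big(\frac8\eta\Big)\frac{\kappa^4F^4}{\eps^2},
\qquad
c\ge 2^{12}\ln\Big(\frac8\eta\Big)\frac{\kappa^6F^4}{\eps^2}.
\end{equation}

\begin{theorem}[Correctness]\label{thm:main}
Let $\operatorname{rank}A\le k$, $\nrm{A}\le1$ and $\nrm{A^+}\le\kappa$, and suppose that $\nrm{AA^+b}\ge\mu\nrm{b}$ for a constant $\mu>0$. With probability at least $1-\eta$, the vector $\tilde x$ described by Algorithm~\ref{alg} satisfies $\nrm{\tilde x-A^+b}\le\eps\nrm{A^+b}$.
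\end{theorem}

We count costs as in~\cite{GLT18}. An arithmetic operation takes unit time, the singular value decomposition of an $r\times c$ matrix takes time $\Oh(r^2c)$, and $\Ot(T)$ suppresses factors polylogarithmic in $T$, $m$, $n$ and $1/\eta$.

\begin{theorem}[Complexity]\label{thm:cplx}
Suppose in addition that queries to $b$ and length-square access to $A$ cost $\Ot(1)$. Then Algorithm~\ref{alg} can be run in time $\Ot(r^2c)$. With probability at least $1-\eta$, its output satisfies the bound of Theorem~\ref{thm:main}, any entry of $\tilde x$ can be computed in time $\Ot(r)$, and the length-square distribution of $\tilde x$ can be sampled in expected time $\Ot(\kappa^2F^2r)$ and is within total variation distance $2\eps$ of that of $A^+b$.
\end{theorem}

The sample sizes used in~\cite{GLT18} are
\[
r=2^{10}\ln\Big(\frac{8n}\eta\Big)\frac{\kappa^4k^2F^2}{\eps^2},
\qquad
c=2^63^4\ln\Big(\frac{8r}\eta\Big)\frac{\kappa^8k^2F^2}{\eps^2},
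\]
rounded up. They satisfy~\eqref{eq:sizes} because $F^2\le k$, $\kappa\ge1$ and $2^63^4>2^{12}$. Theorems~1 and~2 of~\cite{GLT18}, with running time $\Ot(\kappa^{16}k^6F^6/\eps^6)$, are therefore special cases. The smallest sizes allowed by~\eqref{eq:sizes} give the better bound $\Ot(\kappa^{14}F^{12}/\eps^6)$.

Let us compare with the earlier analyses. The proof in~\cite{GLT18} uses a matrix Chernoff-type bound from~\cite{KV17}, three lemmas on approximate singular vectors, and a separate trace estimate for the output coefficients. Chia et al.~\cite{CGL22} obtain regression from a general theory of approximations $R^\dagger f(CC^\dagger)R$, which rests on Lipschitz estimates for matrix functions. Chepurko et al.~\cite{CCH22} invoke the subspace embedding and matrix product guarantees of leverage score sampling. Another line of work~\cite{GST22,SM22,CKR25} gains speed by switching to a stochastic iteration. It needs a convergence analysis, and then a second analysis of the coefficients of the iterates to show that sampling is efficient. The version of Chen et al.~\cite{CKR25}, which is designed for simplicity, assumes that $Ax=b$ is consistent and gives constant success probability. Our proof of correctness consists of one elementary tail bound and the identity~\eqref{eq:key}, and the bound on the coefficients takes one line.

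\begin{algorithm}[H]
\caption{The regression algorithm of Gily\'en, Lloyd and Tang}\label{alg}
\textbf{Input:} $A,b,k,\kappa,\mu,\eps,\eta$ as in Theorem~\ref{thm:main}, and $r,c$ satisfying~\eqref{eq:sizes}.
\begin{enumerate}
\item \textbf{Rows.} Let $R$ be a length-square sample of $r$ rows of $A$. Store only the row indices.
\item \textbf{Columns.} Let $C^\dagger$ be a length-square sample of $c$ rows of $R^\dagger$. Since all rows of $R$ have norm $F/\sqrt r$, an index $j$ with the required probability $\nrm{R_{.j}}^2/F^2$ is obtained by length-square sampling from a uniformly random row of $R$.
\item \textbf{SVD.} Find the non-zero singular values $\sgl$ of $C$, of which there are at most $k$, and corresponding orthonormal left singular vectors $\wl$. Write $\vl:=R^\dagger\wl/\sgl$.
\item \textbf{Estimation.} For every $\ell$, estimate $\lambda_\ell:=(\vl)^\dagger A^\dagger b$ by a number $\tilde\lambda_\ell$ with
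\begin{equation}\label{eq:prec}
|\tilde\lambda_\ell-\lambda_\ell|\le\frac{\mu\,\eps\,\sgl^2\,\nrm{b}}{4\sqrt k}.
\end{equation}
\item \textbf{Output.} Return the row indices and $w:=\sum_\ell\tilde\lambda_\ell\,\sgl^{-3}\,\wl$. They describe $\tilde x:=R^\dagger w$.
\end{enumerate}
\end{algorithm}

\section{Correctness of Algorithm~\ref{alg}}

Let $x'$ be the vector that the algorithm would describe if Step~4 were exact, so that
\[
x'=\sum_\ell\frac{\lambda_\ell}{\sgl^2}\,\vl,
\qquad
\tilde x=\sum_\ell\frac{\tilde\lambda_\ell}{\sgl^2}\,\vl .
\]
We show that each of $\nrm{x'-x}$ and $\nrm{\tilde x-x'}$ is at most $\frac\eps2\nrm{x}$.

\subsection{Approximating the two Gram matrices}

We need a standard estimate for sampled matrix products, which is due to Drineas, Kannan and Mahoney~\cite{DKM06} up to constants. We include a proof by the hyperbolic cosine method for vector-valued sums (see~\cite{KS91,Pin94}).

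\begin{lemma}[Length-square sampling]\label{lem:sample}
If $S$ is a length-square sample of $N$ rows of $M\neq0$, then for all $t>0$
\[
\mathbb P\Big[\nrm{S^\dagger S-M^\dagger M}_F\ge 2t\nrm{M}_F^2\Big]\le 2e^{-Nt^2}.
\]
\end{lemma}

\begin{proof}
Let $z$ be a fixed vector in a real Euclidean space, and let $Y$ be a random vector with $\E Y=0$ and $\nrm{Y}\le a$. Then $\nrm{z+Y}^2\le\nrm{z}^2+2\langle z,Y\rangle+a^2$. The right-hand side lies in the interval with endpoints $(\nrm{z}\pm a)^2$, and its mean is the midpoint. The function $\cosh\sqrt s=\sum_p s^p/(2p)!$ is increasing and convex for $s\ge0$, so bounding it by its chord gives
\begin{equation}\label{eq:cosh}
\E\cosh\nrm{z+Y}\le\tfrac12\cosh(\nrm{z}+a)+\tfrac12\cosh(\nrm{z}-a)
=\cosh\nrm{z}\,\cosh a\le e^{a^2/2}\cosh\nrm{z}.
\end{equation}
Now scale $M$ so that $\nrm{M}_F=1$. Then $S^\dagger S=\frac1N\sum_{s}u_su_s^\dagger$ for independent unit vectors $u_s$ with $\E\,u_su_s^\dagger=M^\dagger M$. The Hermitian matrices $Y_s:=u_su_s^\dagger-M^\dagger M$ have mean zero, and $\nrm{Y_s}_F^2=1-2\nrm{Mu_s}^2+\nrm{M^\dagger M}_F^2\le2$. Applying~\eqref{eq:cosh} to each $tY_s$ in turn yields $\E\cosh\nrm{t\sum_sY_s}_F\le e^{Nt^2}$. By Markov's inequality, the probability that $\nrm{\sum_sY_s}_F\ge2tN$ is at most $e^{Nt^2}/\cosh(2Nt^2)\le2e^{-Nt^2}$.
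\end{proof}

Put $\theta:=\eps/(16\kappa^2)$. Apply the lemma to $A$ with $t=\theta/(2F^2)$. Then, conditionally on $R$, apply it to $R^\dagger$ with $t=\theta/(4\kappa F^2)$, noting that $\nrm{R}_F=F$. In both cases $Nt^2\ge\ln(8/\eta)$ by~\eqref{eq:sizes}. Hence, with probability at least $1-\eta/2$,
\begin{equation}\label{eq:good}
\nrm{R^\dagger R-A^\dagger A}\le\theta
\qquad\text{and}\qquad
\nrm{CC^\dagger-RR^\dagger}\le\frac{\theta}{2\kappa}.
\end{equation}
We assume~\eqref{eq:good} from now on.

\subsection{Changing the basis}

Let $V$ be the range of $A^\dagger$ and $W$ the range of $R$. By construction, the range of $R^\dagger$ lies in $V$ (so $R$ vanishes on $V^\perp$), and the range of $C$ lies in $W$. We regard $A^\dagger A$ and $R^\dagger R$ as operators on $V$, and $CC^\dagger$ and $RR^\dagger$ as operators on $W$.

The eigenvalues of $A^\dagger A$ lie in $[\kappa^{-2},1]$, so those of $R^\dagger R$ lie in $[\kappa^{-2}-\theta,1+\theta]$. Thus $R\colon V\to W$ is invertible,\footnote{That a good sample preserves rank, so that pseudoinverses become inverses, is familiar from the analysis of sampled least squares; see e.g.~\cite{DMM08}.} with $\nrm{R}\le\sqrt2$ and $\nrm{R^{-1}}\le\sqrt2\,\kappa$. Define
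\[
K:=R^{-1}\,CC^\dagger R\colon V\to V .
\]
Since $K-R^\dagger R=R^{-1}(CC^\dagger-RR^\dagger)R$, the bounds~\eqref{eq:good} give
\begin{equation}\label{eq:K}
\nrm{K-R^\dagger R}\le\theta,
\qquad
\nrm{K-A^\dagger A}\le2\theta,
\qquad
\nrm{K^{-1}}\le2\kappa^2 .
\end{equation}
Here $K^{-1}$ exists and obeys the last bound because $\nrm{Kv}\ge(\kappa^{-2}-2\theta)\nrm{v}$ for $v\in V$.

It follows that $CC^\dagger=RKR^{-1}$ is invertible on $W$. So the $\wl$ form an orthonormal basis of $W$, and the $\sgl^2$ are the eigenvalues of $K$. In particular $\sgl^2\ge1/(2\kappa^2)$. The definitions of $\lambda_\ell$ and $\vl$ and the normal equations now give
\begin{equation}\label{eq:key}
x'=R^\dagger(CC^\dagger)^{-2}R\,A^\dagger b
=\big(R^\dagger R\,K^{-1}\big)\big(K^{-1}A^\dagger A\big)\,x .
\end{equation}
By~\eqref{eq:K}, the first factor is within $2\kappa^2\theta=\eps/8$ of the identity, and the second is within $\eps/4$ of it. Therefore
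\[
\nrm{x'-x}\le\Big(\frac\eps8+\frac\eps4+\frac{\eps^2}{32}\Big)\nrm{x}\le\frac\eps2\nrm{x}.
\]

\subsection{The effect of the estimation errors}

Given scalars $z_\ell$, let $y:=\sum_\ell z_\ell\wl/\sgl$. Then $\nrm{C^\dagger y}=\nrm{z}$ and $\nrm{y}^2\le2\kappa^2\nrm{z}^2$, so~\eqref{eq:good} implies
\begin{equation}\label{eq:v}
\Big\lVert\sum_\ell z_\ell\,\vl\Big\rVert^2=\nrm{R^\dagger y}^2
\le\nrm{C^\dagger y}^2+\frac{\theta}{2\kappa}\nrm{y}^2\le2\nrm{z}^2 .
\end{equation}
Take $z_\ell=(\tilde\lambda_\ell-\lambda_\ell)/\sgl^2$. As $\mu\nrm{b}\le\nrm{Ax}\le\nrm{x}$, the precision~\eqref{eq:prec} ensures $\nrm{z}\le\frac\eps4\nrm{x}$. Hence $\nrm{\tilde x-x'}\le\frac\eps2\nrm{x}$.

Thus $\nrm{\tilde x-x}\le\eps\nrm{x}$ whenever~\eqref{eq:prec} and~\eqref{eq:good} hold. Given~\eqref{eq:good}, the implementation of Step~4 in Section~\ref{sec:est} achieves~\eqref{eq:prec} except with probability $\eta/2$. This proves Theorem~\ref{thm:main}.\qed

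\section{Complexity of Algorithm~\ref{alg}}

Steps 1, 2, 3 and 5 take time $\Ot(r^2c)$, the largest cost being the singular value decomposition. It remains to implement Step~4 and the access to $\tilde x$. As in~\cite{GLT18}, we use two routines of Tang~\cite{Tan19}, inner product estimation and rejection sampling, and we verify both.

\subsection{Estimating the numbers \texorpdfstring{$\lambda_\ell$}{lambda}}\label{sec:est}

If some $\sgl^2$ is below $1/(2\kappa^2)$, then~\eqref{eq:good} has failed and we may stop. We may also take $k$ to be the number of indices $\ell$, since this only tightens~\eqref{eq:prec}. Then $1\le k\le\operatorname{rank}A\le\kappa^2F^2$, and it suffices to estimate each $\lambda_\ell$ to within $\tau:=\mu\eps\nrm{b}/(8\kappa^2\sqrt k)$.

Draw a position $(i,j)$ with probability $|A_{ij}|^2/F^2$, and let $X:=F^2\,b_i\,\overline{\vl_j}/A_{ij}$. This takes time $\Ot(r)$. Summing over the non-zero entries of $A$ and using~\eqref{eq:v}, we get
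\[
\E X=\lambda_\ell,
\qquad
\E|X|^2\le F^2\nrm{b}^2\nrm{\vl}^2\le2F^2\nrm{b}^2 .
\]
By Chebyshev's inequality, the mean of $\lceil32F^2\nrm{b}^2/\tau^2\rceil=\Oh(k\kappa^4F^2/\eps^2)$ independent copies of $X$ is within $\tau/2$ of $\lambda_\ell$ with probability at least $3/4$. The number of copies does not depend on $\nrm{b}$, which need not be known. Among $\Oh(\log(2k/\eta))$ independent such means, a majority are this accurate, except with probability $\eta/(2k)$. The medians of their real and imaginary parts then give $\lambda_\ell$ to within $\tau$.

A union bound over $\ell$ gives~\eqref{eq:prec} with probability at least $1-\eta/2$. The total time is $\Ot(r\cdot k^2\cdot\kappa^4F^2/\eps^2)$. This is $\Ot(r^2c)$, because $k^2\le\kappa^4F^4\le r$ and $\kappa^4F^2/\eps^2\le c$.

\subsection{Querying and sampling the output}

Assume~\eqref{eq:prec} and~\eqref{eq:good}, so that in particular $\tilde x\ne0$. An entry $\tilde x_j=(R_{.j})^\dagger w$ can be computed in time $\Ot(r)$.

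To sample, draw $j$ with probability $\nrm{R_{.j}}^2/F^2$ as in Step~2. Accept it with probability $|\tilde x_j|^2/(\nrm{R_{.j}}^2\nrm{w}^2)$, which is at most $1$ by Cauchy--Schwarz, and otherwise repeat. A round takes time $\Ot(r)$ and returns $j$ with probability $|\tilde x_j|^2/(F^2\nrm{w}^2)$. So the accepted index has the length-square distribution of $\tilde x$, and the expected number of rounds is $F^2\nrm{w}^2/\nrm{\tilde x}^2$. Since $w\in W$ and $\tilde x=R^\dagger w$,
\[
\nrm{w}\le\nrm{R^{-1}}\,\nrm{\tilde x}\le\sqrt2\,\kappa\,\nrm{\tilde x},
\]
and this expectation is at most $2\kappa^2F^2$. The same inequality shows that $\nrm{w}=\Oh(\kappa^2\nrm{b})$, which implies the bound $\Oh(\kappa^2\sqrt k\nrm{b})$ stated in the output line of the algorithm in~\cite{GLT18}.

Finally, the unit vectors $u=x/\nrm{x}$ and $\tilde u=\tilde x/\nrm{\tilde x}$ satisfy $\nrm{u-\tilde u}\le2\nrm{x-\tilde x}/\nrm{x}\le2\eps$. By Cauchy--Schwarz, the total variation distance between their length-square distributions is
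\[
\frac12\sum_j\big||u_j|^2-|\tilde u_j|^2\big|
\le\frac12\sum_j|u_j-\tilde u_j|\,\big(|u_j|+|\tilde u_j|\big)
\le\nrm{u-\tilde u}\le2\eps .
\]
This proves Theorem~\ref{thm:cplx}.\qed

\section{Discussion}

The proof is short because it gives up self-adjointness. The operator $K$ is in general not Hermitian, but the perturbation bound for an inverse does not need it to be. The same conjugation gives $R^\dagger f(CC^\dagger)R=R^\dagger R\,f(K)$ on $V$ for every function $f$, so the argument may be useful for other functions that are stable under non-Hermitian perturbations. It does use the lower bound on the non-zero singular values of $A$ to control $R^{-1}$. Like the theorems of~\cite{GLT18}, it therefore does not cover inversion above a threshold, for which see~\cite{CGL22}.

We have not tried to match the fastest known algorithms~\cite{CCH22,BT24,CKR25}. For fixed condition number and accuracy, their cost grows like the fourth power of $\nrm{A}_F/\nrm{A}$, and a recent lower bound~\cite{CHKO26} shows that this is optimal up to logarithmic factors.

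\end{document}
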